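\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\newcommand\cpp{\mathbf{T}}
\newcommand\calh{\mathcal{H}}
\newcommand\calb{\mathcal{B}}
\newcommand\sfs[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The Spectrum of Convolutions of Projections\\ via Breaking of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Pang found the eigenvalues and multiplicities of every non-negative
convolution of projections on a graded connected Hopf algebra, and showed that
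these operators are diagonalisable when the algebra is commutative or
cocommutative. The operators drive many card shuffles, as well as Markov chains
on trees and partitions. This note proves the whole theorem directly from the
bialgebra axioms. In a commutative algebra, the operator sends any product of
homogeneous elements to a multiple of itself, plus finer products whose
corresponding multiples are strictly larger. Diagonalisability is immediate,
and the multiplicities come from counting monomials. A standard reduction
handles the other algebras. The proof needs neither the descent algebra nor the
Cartier--Milnor--Moore, Poincar\'e--Birkhoff--Witt and Perron--Frobenius
theorems.
\end{abstract}

\section{Introduction}

\subsection*{Background: the spectrum of breaking and recombining}

Cut a deck of $n$ cards into piles, with the pile sizes drawn from a fixed
distribution, and then interleave the piles uniformly. These shuffles were
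studied by \citet{DFP}; the riffle-shuffle and the top-to-random shuffle are
two of them. \citet{Pang15}, extending work of \citet{DPR}, replaced the deck
by a basis element of a combinatorial Hopf algebra $\calh$. The coproduct does
the cutting and the product does the interleaving. Up to rescaling and
transposition, the transition matrix is then the matrix of a
\emph{non-negative convolution of projections} $\cpp$.

The central result about these chains is \citet[Th.~4.2]{Pang15}, restated as
Theorem~\ref{thm:main} below. It says that the eigenvalues of $\cpp$ in degree
$n$ are explicit numbers $\beta_\lambda$ indexed by the partitions of $n$, that
their multiplicities are determined by the dimensions of the graded pieces of
$\calh$, and that $\cpp$ is diagonalisable if $\calh$ is commutative or
cocommutative.

\subsection*{Earlier proofs from structure theory}

The original derivation assembles several results. Among them are the link with
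the descent algebra due to \citet{Patras}, the work of \citet{KLT} on
noncommutative symmetric functions, and the method of \citet{AL}. The last of
these computes the characteristic polynomial of a Hopf-power map by passing to
the associated graded algebra of the coradical filtration, dualising, and
applying the Cartier--Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems.

The full paper \citep{Pang16} has two proofs. One goes through the descent
algebra. The other uses the same two structure theorems to work with products
of primitive elements, obtains the eigenvalues by straightening these products,
and obtains eigenvectors from the Perron--Frobenius theorem. For the Hopf-power
maps alone, \citet{LZ} recover the characteristic polynomial from a basis built
out of Lyndon words.

\subsection*{A shorter route: breaking a factor raises the eigenvalue}

We work on the commutative side, with products of \emph{arbitrary} homogeneous
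elements. Apply $\cpp$ to a product whose factors have degrees
$\lambda_1,\dots,\lambda_l$. The terms in which no factor breaks add up to
$\beta_\lambda$ times the product. Each remaining term is a product with a finer
list of degrees $\mu$, and the cut that produced it shows that
$\beta_\mu>\beta_\lambda$. This is Lemma~\ref{lem:key}. Because the inequality
is strict, a polynomial with distinct roots annihilates $\cpp$, so
diagonalisability follows before any basis is chosen or any eigenvector is
found. The same lemma, applied to monomials in a set of generators, gives the
multiplicities. There is nothing to straighten, and no Lie algebra appears.

Several ideas here are borrowed. Deducing a squarefree annihilating polynomial
from strictly monotone eigenvalues is the method of \citet{Steinberg}, who used
it to reprove the theorem of \citet{Brown} on left regular bands; \citet{GP}
compute related minimal polynomials in the descent algebra by way of the face
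monoid. The expansion \eqref{eq:array} is the usual computation behind the
composition rule for descent operators \citep{Patras}. Triangularity on
monomials appears, for Hopf-power maps, in \citet{DPR}. That the monomials form
a basis is Leray's theorem \citep[Th.~7.5]{MM}, for which we include a short
classical argument. The final reduction is that of \citet{AL}, with the
coradical filtration replaced by the equally classical filtration by powers of
the augmentation ideal. Our contribution is to run the monotonicity argument on
products inside $\calh$ itself, where a single lemma serves both halves of the
theorem and removes the need for the machinery above.

Section~\ref{sec:setup} fixes notation and states the theorem.
Section~\ref{sec:break} proves the lemma, and Section~\ref{sec:proof} deduces
the theorem. Section~\ref{sec:apps}, on which the proof does not depend, reads
off an eigenbasis in the commutative case, and recovers the two companion
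theorems of \citet{Pang15} on stationary distributions and projections.

\section{Convolutions of Projections and Their Spectrum}\label{sec:setup}

Throughout, $\calh=\bigoplus_{n\geq0}\calh_n$ is a graded connected Hopf algebra
over $\mathbb{Q}$ or $\mathbb{R}$, with each $\calh_n$ finite-dimensional. See
\citet{GR} for the definitions. We write $m^{[a]}$ and $\Delta^{[a]}$ for the
product and coproduct with $a$ tensor factors, and $\Proj_d$ for the projection
onto $\calh_d$.

\begin{example}
In the shuffle algebra, the basis elements are words, viewed as decks of cards.
Multiplication sums over interleavings and comultiplication sums over cuts:
\[
\sfs{AB}\cdot\sfs{C}=\sfs{ABC}+\sfs{ACB}+\sfs{CAB},\qquad
\Delta(\sfs{AB})=1\otimes\sfs{AB}+\sfs{A}\otimes\sfs{B}+\sfs{AB}\otimes1.
\]
\end{example}

Fix $n\geq1$ and $a\geq2$. Let $D=(d_1,\dots,d_a)$ range over the
\emph{weak-compositions} of $n$ with $a$ parts, that is, the $a$-tuples of
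non-negative integers with sum $n$. Given scalars $\alpha_D\geq0$, the operator
under study is
\[
\cpp:=\sum_D\alpha_D\Proj_D:\calh_n\to\calh_n,\qquad
\Proj_D:=m^{[a]}(\Proj_{d_1}\otimes\dots\otimes\Proj_{d_a})\Delta^{[a]}.
\]
Thus $\Proj_D$ is the convolution $\Proj_{d_1}*\dots*\Proj_{d_a}$. The same
formula defines an operator $\cpp$ on every graded connected Hopf algebra.

\begin{defn}
Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a list of positive integers with
sum $n$. A \emph{$D$-packing} of $\lambda$ is a function
$f:\{1,\dots,l\}\to\{1,\dots,a\}$ with $\sum_{j:f(j)=i}\lambda_j=d_i$ for every
$i$. We say that $f$ puts the $j$th part in pile $f(j)$. Let
$\langle\lambda,D\rangle$ be the number of $D$-packings of $\lambda$, and set
\[
\beta_\lambda:=\sum_D\alpha_D\langle\lambda,D\rangle.
\]
\end{defn}

These numbers do not depend on the order of the parts of $\lambda$. Next, define
$b_1,b_2,\dots$ by
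\begin{equation}\label{eq:b}
\sum_{d\geq0}\dim\calh_d\,t^d=\prod_{i\geq1}(1-t^i)^{-b_i}.
\end{equation}
Comparing coefficients of $t,t^2,\dots$ in turn determines them uniquely. For a
partition $\lambda$, let $N_\lambda$ be the coefficient of
$x_{\lambda_1}\cdots x_{\lambda_l}$ in $\prod_i(1-x_i)^{-b_i}$.

\begin{thm}[{\citealp[Th.~4.2]{Pang15}}]\label{thm:main}
The characteristic polynomial of $\cpp:\calh_n\to\calh_n$ is
\begin{equation}\label{eq:char}
\prod_{\lambda\vdash n}(z-\beta_\lambda)^{N_\lambda}.
\end{equation}
If $\calh$ is commutative or cocommutative, then $\cpp$ is diagonalisable.
\end{thm}

Pang states the result for $\cpp/\beta_n$, where
$\beta_n:=\sum_D\alpha_D\binom{n}{d_1\dots d_a}=\beta_{(1^n)}$, so her
eigenvalues are $\beta_\lambda/\beta_n$. As \eqref{eq:char} makes explicit, the
multiplicities add when several partitions give the same eigenvalue.

\section{Breaking a Product}\label{sec:break}

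Let $y$ be homogeneous of positive degree. By connectedness and the counit
axiom, $\Delta^{[a]}(y)$ can be written as a sum of terms of two kinds:
\begin{itemize}
\item the $a$ \emph{whole} terms $1\otimes\dots\otimes y\otimes\dots\otimes1$,
one for each position of $y$;
\item \emph{broken} terms, which are pure tensors of homogeneous elements, at
least two of positive degree and the rest equal to $1$.
\end{itemize}

A \emph{product of type $\lambda$} is an expression $y_1\cdots y_l$ in which
each $y_j$ is homogeneous of degree $\lambda_j>0$. Fix an expansion of each
$\Delta^{[a]}(y_j)$ as above. An \emph{array} is a choice of one term
$y_{j1}\otimes\dots\otimes y_{ja}$ for each $j$, written as row $j$ of an
$l\times a$ matrix. Its entries of positive degree are its \emph{pieces}. So a
whole row has one piece, and a broken row has at least two. Since
$\Delta^{[a]}$ is an algebra morphism,
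\begin{equation}\label{eq:array}
\Delta^{[a]}(y_1\cdots y_l)=\sum_{\text{arrays}}
(y_{11}\cdots y_{l1})\otimes\dots\otimes(y_{1a}\cdots y_{la}).
\end{equation}
Hence $\Proj_D(y_1\cdots y_l)$ has one term for each array whose columns have
total degrees $d_1,\dots,d_a$. That term is the product of the pieces, read
column by column.

\begin{example}\label{ex:ttr}
Take the top-to-random operator $\cpp=\Proj_{(1,2)}$ on three cards, for which
$\beta_{(3)}=0$, $\beta_{(2,1)}=1$ and $\beta_{(1,1,1)}=3$. The product
$\sfs{AB}\cdot\sfs{C}$ has two arrays with column degrees $(1,2)$, namely
\[
\begin{pmatrix}1&\sfs{AB}\\ \sfs{C}&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\sfs{A}&\sfs{B}\\ 1&\sfs{C}\end{pmatrix}.
\]
Therefore
$\cpp(\sfs{AB}\cdot\sfs{C})=\sfs{AB}\cdot\sfs{C}+\sfs{A}\cdot\sfs{B}\cdot\sfs{C}$.
\end{example}

\begin{lem}\label{lem:key}
Let $\calh$ be commutative, and let $y\in\calh_n$ be a product of type
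$\lambda$. Then $\cpp(y)-\beta_\lambda y$ is a linear combination of products
whose types $\mu$ have more parts than $\lambda$ and satisfy
$\beta_\mu>\beta_\lambda$.
\end{lem}

\begin{proof}
An array with column degrees $D$ and all rows whole is the same thing as a
$D$-packing of $\lambda$. By commutativity, the product of its pieces is $y$.
So these arrays contribute $\beta_\lambda y$ to $\cpp(y)$.

Any other contributing array has a broken row, and has column degrees $D$ with
$\alpha_D>0$. Let $\mu$ list the degrees of its pieces; it has more parts than
$\lambda$. For every weak-composition $E$, the $E$-packings of $\lambda$
correspond to those $E$-packings of $\mu$ that keep the pieces of each row in
one pile. Thus $\langle\mu,E\rangle\geq\langle\lambda,E\rangle$. For $E=D$ the
inequality is strict: the columns of the array form a $D$-packing of $\mu$
which separates the pieces of the broken row. Hence
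$\beta_\mu\geq\beta_\lambda+\alpha_D>\beta_\lambda$.
\end{proof}

\section{Diagonalisability and Eigenvalue Multiplicities}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Let $\gamma_1<\dots<\gamma_s$ be the
distinct values of $\beta_\lambda$ for $\lambda\vdash n$. Let
$I:=\bigoplus_{d>0}\calh_d$. The powers $I^k$ of this ideal are graded
subspaces, and $I^k\cap\calh_d=0$ for $k>d$.

\paragraph{Step 1: diagonalisability for commutative $\calh$.}
Let $F_r\subseteq\calh_n$ be spanned by the products whose types $\lambda$
satisfy $\beta_\lambda\geq\gamma_r$, and put $F_{s+1}:=0$. Every element of
$\calh_n$ is a product of type $(n)$, so $F_1=\calh_n$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:flag}
(\cpp-\gamma_r)F_r\subseteq F_{r+1}\qquad(1\leq r\leq s).
\end{equation}
Hence $(\cpp-\gamma_s)\cdots(\cpp-\gamma_1)=0$. The $\gamma_r$ are distinct, so
$\cpp$ is diagonalisable.

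\paragraph{Step 2: multiplicities for commutative $\calh$.}
Choose homogeneous elements of $I$, called \emph{generators}, whose classes form
a basis of $I/I^2$. A \emph{monomial of length $k$} is the product of a multiset
of $k$ generators. These monomials span $I^k$ modulo $I^{k+1}$. Working in one
degree at a time, it follows that the monomials of length at least $k$ span
$I^k$.

The monomials are also linearly independent. To see this, let
$\rho:\calh\to I/I^2$ be the quotient map on $I$ and zero on $\calh_0$. Take
generators $g_1,\dots,g_l$ and $1\leq k\leq l$, and expand
$\rho^{\otimes k}\Delta^{[k]}(g_1\cdots g_l)$ by \eqref{eq:array}, using arrays
with $k$ columns. An array contributes only if each column has exactly one
piece. Each row has at least one piece, so this forces $l=k$ and all rows whole.
Thus
\begin{equation}\label{eq:sym}
\rho^{\otimes k}\Delta^{[k]}(g_1\cdots g_l)=
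\begin{cases}
\sum_{\sigma\in\mathfrak{S}_k}\rho(g_{\sigma(1)})\otimes\dots\otimes\rho(g_{\sigma(k)})
&\text{if }l=k,\\
0&\text{if }l>k.
\end{cases}
\end{equation}
The sums in the first case are non-zero, as the characteristic is $0$, and
different multisets involve disjoint sets of basis tensors. So a non-trivial
relation among monomials of positive length is impossible: apply
$\rho^{\otimes k}\Delta^{[k]}$ to it, with $k$ the shortest length that occurs.

The monomials, including $1$, therefore form a basis of $\calh$. Counting them
by degree and comparing with \eqref{eq:b} shows that there are $b_i$ generators
of degree $i$. Hence there are $N_\lambda$ monomials of type $\lambda$. If $w$
is such a monomial, of degree $n$ and length $l$, then Lemma~\ref{lem:key} gives
$\cpp(w)-\beta_\lambda w\in I^{l+1}$, which is spanned by longer monomials. So
$\cpp$ is triangular when the monomials are ordered by length, and its diagonal
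gives \eqref{eq:char}.

\paragraph{Step 3: cocommutative $\calh$.}
The graded dual $\calh^*=\bigoplus_d\calh_d^*$ is a commutative graded connected
Hopf algebra with the same dimensions. Its product, coproduct and projections
are the transposes of $\Delta$, $m$ and $\Proj_d$. So $\cpp$ on $\calh_n^*$ is
the transpose of $\cpp$ on $\calh_n$, and both conclusions follow from Steps 1
and 2.

\paragraph{Step 4: arbitrary $\calh$.}
Filter $\calh$ by $\calh=I^0\supseteq I\supseteq I^2\supseteq\cdots$. For
$y\in I$ we have
\begin{equation}\label{eq:prim}
\Delta(y)\in y\otimes1+1\otimes y+I\otimes I,
\end{equation}
and multiplying $k$ such expressions gives
$\Delta(I^k)\subseteq\sum_{i+j=k}I^i\otimes I^j$. So $m$, $\Delta$ and the
$\Proj_d$ all respect the filtration. They induce the product, coproduct and
projections of a graded connected Hopf algebra
$\gr\calh:=\bigoplus_kI^k/I^{k+1}$, where the degree is the one inherited from
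$\calh$. In particular, $\dim(\gr\calh)_d=\dim\calh_d$ for all $d$, and $\cpp$
on $\calh$ induces $\cpp$ on $\gr\calh$. In a basis of $\calh_n$ adapted to the
filtration, the first operator is block triangular and the second is its block
diagonal part. They therefore have the same characteristic polynomial.

The algebra $\gr\calh$ is generated by $I/I^2$, and \eqref{eq:prim} shows that
$\Delta(\bar y)=\bar y\otimes1+1\otimes\bar y$ for $\bar y\in I/I^2$. Its
coproduct and its opposite coproduct are thus algebra morphisms that agree on a
generating set. So $\gr\calh$ is cocommutative, and Step 3 gives
\eqref{eq:char}. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{example}
Neither hypothesis for diagonalisability can be dropped. On the shuffle algebra,
the signed combination $\Proj_{(1,2)}-\Proj_{(2,1)}$ has every $\beta_\lambda$
equal to $0$. Formula \eqref{eq:char} is a polynomial identity in the
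$\alpha_D$, so it still applies, and the operator is nilpotent. It is not zero,
since it sends $\sfs{ABC}$ to $\sfs{BAC}+\sfs{BCA}-\sfs{ACB}-\sfs{CAB}$. As for
the other hypothesis, \citet{LZ} compute that $m\Delta$ is not diagonalisable in
degree $3$ of the Malvenuto--Reutenauer algebra.
\end{example}

\section{Eigenvectors and Applications to the Markov Chains}\label{sec:apps}

In the commutative case, the proof supplies eigenvectors for every choice of the
$\alpha_D\geq0$.

\begin{prop}
Let $\calh$ be commutative. For each monomial $w\in\calh_n$, of type $\lambda$
say, put
\[
v_w:=\prod_{r:\,\gamma_r>\beta_\lambda}
\frac{\cpp-\gamma_r}{\beta_\lambda-\gamma_r}\;w.
\]
Then $\cpp(v_w)=\beta_\lambda v_w$, and the $v_w$ form a basis of $\calh_n$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:flag}. By Step 2, $v_w-w$ is a
combination of monomials longer than $w$, which gives the second.
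\end{proof}

In Example~\ref{ex:ttr}, with $\sfs{AB}$ and $\sfs{C}$ among the generators,
this yields the eigenvector
$\sfs{AB}\cdot\sfs{C}-\frac12\sfs{A}\cdot\sfs{B}\cdot\sfs{C}$.

We finish with the two theorems that accompany Theorem~\ref{thm:main} in
\citet{Pang15}. The arguments are the expected ones and are included for
completeness. Let $\calh$ be arbitrary again, and assume that $\alpha_D>0$ for
some $D$ with at least two non-zero parts. Let $\calb=\amalg_d\calb_d$ be a
\emph{state space basis}: its structure constants for $m$ and $\Delta$ are
non-negative, and none of its elements of degree above $1$ is primitive.

For $x\in\calh_d$, expand $\Proj_1^{\otimes d}\Delta^{[d]}(x)$ in the basis
$\calb_1^{\otimes d}$ and let $\eta(x)$ be the total of the coefficients, with
$\eta(1)=1$. For $x\in\calh_n$ and $y_i\in\calh_{d_i}$, coassociativity and
\eqref{eq:array} give, respectively,
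\[
\eta(x)=(\eta\Proj_{d_1}\otimes\dots\otimes\eta\Proj_{d_a})\Delta^{[a]}(x),
\qquad
\eta(y_1\cdots y_a)=\binom{n}{d_1\dots d_a}\eta(y_1)\cdots\eta(y_a).
\]
These hold for all $n$ and $a$. The first shows, by induction on degree, that
$\eta>0$ on $\calb_n$. Together they give $\eta\cpp=\beta_n\eta$. So
\[
K(x,y):=\frac{\eta(y)}{\beta_n\,\eta(x)}\,[y]\cpp(x)\qquad(x,y\in\calb_n)
\]
is a transition matrix, where $[y]$ extracts the coefficient of $y$. This is
Pang's \emph{$\cpp$-Markov chain}.

\begin{thm}[{\citealp[Th.~4.5]{Pang15}}]
For each multiset $C=\{c_1,\dots,c_n\}$ of elements of $\calb_1$, set
\[
u_C:=\sum_{\sigma\in\mathfrak{S}_n}c_{\sigma(1)}\cdots c_{\sigma(n)},\qquad
\pi_C(x):=\frac{\eta(x)}{n!^2}\,[x]u_C.
\]
The $\pi_C$ are probability distributions, and they form a basis of the
solutions of $\pi K=\pi$. In particular, the stationary distributions do not
depend on $\cpp$.
\end{thm}

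\begin{proof}
Each $\pi_C$ is non-negative, with total $\eta(u_C)/n!^2=1$. The equation
$\pi K=\pi$ says that $\sum_x\pi(x)x/\eta(x)$ lies in $\ker(\cpp-\beta_n)$. So
we must show that the $u_C$ form a basis of this kernel.

Elements of degree $1$ have no broken terms. By \eqref{eq:array}, $\Proj_D$
therefore acts on products of $n$ such elements as a sum of
$\langle(1^n),D\rangle$ permutations of the positions. Each of these fixes
$u_C$, so $\cpp(u_C)=\beta_nu_C$. As in \eqref{eq:sym}, the map
$\Proj_1^{\otimes n}\Delta^{[n]}$ sends $u_C$ to
$n!\sum_\sigma c_{\sigma(1)}\otimes\dots\otimes c_{\sigma(n)}$, so the $u_C$ are
independent. There are $N_{(1^n)}$ of them, because $b_1=\dim\calh_1$.

By Theorem~\ref{thm:main}, it remains to check that $\beta_\lambda<\beta_n$ for
$\lambda\neq(1^n)$. Split the parts of $\lambda$ into ones, and take $D$ with
$\alpha_D>0$ and at least two non-zero parts. Some $D$-packing of $(1^n)$
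separates two ones from the same part of $\lambda$. The count in
Lemma~\ref{lem:key} then gives $\beta_n\geq\beta_\lambda+\alpha_D$.
\end{proof}

\begin{thm}[{\citealp[Th.~4.1]{Pang15}}]
Let $\bar\calh$ be a graded connected Hopf algebra with basis $\bar\calb$, and
let $\theta:\calh\to\bar\calh$ be a Hopf morphism with
$\theta(\calb_d)=\bar\calb_d$ for all $d$. Then $\theta$ maps the $\cpp$-Markov
chain on $\calb_n$ to the $\cpp$-Markov chain on $\bar\calb_n$.
\end{thm}

\begin{proof}
The map $\theta$ commutes with products, coproducts and projections, and sends
$\calb_1$ onto $\bar\calb_1$. So $\theta\cpp=\cpp\theta$ and $\eta\theta=\eta$.
The basis $\bar\calb$ inherits non-negative structure constants. It has no
primitive element of degree above $1$, since $\eta$ would vanish there. Thus the
chain on $\bar\calb_n$ is defined; call its transition matrix $\bar K$. For
$x\in\calb_n$ and $\bar y\in\bar\calb_n$,
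\[
\sum_{y:\,\theta(y)=\bar y}K(x,y)
=\frac{\eta(\bar y)}{\beta_n\,\eta(\theta(x))}\,[\bar y]\,\theta\cpp(x)
=\bar K(\theta(x),\bar y).\qedhere
\]
\end{proof}

\end{document}
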